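# The Strange Sea from Bessel-Weighted Drell–Yan Cross Sections at the W Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The W and Z rapidity distributions at the LHC constrain the strange quark, but only through fits that also parametrize the other partons. We show to all orders in QCD which flavor combination these distributions probe, and we construct an observable that needs no such fit. It compares Bessel-weighted W⁺ and W⁻ cross sections with the dilepton cross section at invariant mass $M_W$. At leading power, and to all orders in $\alpha_s$, this ratio gives a quadratic equation for the strange distribution in impact-parameter space. The Sudakov factor cancels, there is no gluon channel, and the bottom channel is strongly suppressed. Given the charm content, we bound the remaining flavor dependence for distributions of any functional form within stated ranges. At a representative point the worst-case ambiguity is below ±4%.

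## I. Introduction

### A. Motivation

The strange distribution enters most precision measurements with electroweak bosons at the LHC. Kusina et al. [1] found that freeing it from the up and down sea decorrelates W and Z production at the percent level. They concluded that the boson rapidity distributions can be used to measure it.

That program has since been carried out with precise data, but it has a structural limitation. At the weak scale most of the sea comes from gluon splitting, which is blind to flavor. The strangeness signal is a small difference, and a fit must separate it from the effects of the up, down, gluon and bottom distributions. The dependence on the chosen parametrization can be sampled, but sampling does not bound it.

Here we replace the fit by a closed formula, Eq. (12), and bound its remainder, Eq. (15). Both hold to all orders in $\alpha_s$ within transverse-momentum-dependent (TMD) factorization. The results are analytic. We analyze no data and quote no new measured value of $s(x)$.

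### B. Outline

Section II reviews the existing constraints and the earlier ideas we use. Section III establishes what the rapidity distributions measure, constructs the new ratio and solves for the strange distribution. Section IV concludes. Three derivations are given in the Appendix.

## II. Present Constraints on the Strange Sea

### A. Global analyses

Older fits imposed $s=\bar s=\kappa(\bar u+\bar d)/2$ with $\kappa\simeq1/2$ at a low scale. The ATLAS analysis of W and Z production instead favored $\kappa\simeq1$ near $x=0.02$ [2]. Whether this reflected the parametrization of the light sea was debated in Refs. [3, 4].

Global fits that combine collider and neutrino data favor moderate suppression [5, 6]. Recent studies of W plus charm production still find differences among these fits, mainly in $s-\bar s$ [7].

### B. The W/Z ratio

In the parton model with one generation and $\bar u=\bar d$, the Z cross section is a weighted sum of the W⁺ and W⁻ cross sections (see, e.g., Ref. [8]). Krasny et al. [9] identified $u-d$, $s-c$ and $b$ as the combinations that distinguish W from Z production. They also stressed the need to correct for the different scales $M_W$ and $M_Z$.

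The inclusive neutral-current cross section is now known at N³LO, with its coupling structures classified [10]. Equation (4) below extends the parton-model statements to all orders.

### C. Transverse-momentum spectra

The JAM collaboration has fitted collinear and TMD distributions together, using 59 parameters [11]. Its LHC spectra, taken near the Z peak, reduce the strange uncertainty modestly, by an amount comparable to that from $q_T$-integrated data.

Two earlier ideas underlie our construction.

- Bessel weighting turns TMD convolutions into products [12]. Bermudez Martinez and Vladimirov used ratios of weighted Drell–Yan cross sections to cancel the parton distributions and isolate the Collins–Soper kernel [13]. We cancel the kernel and keep the flavor dependence.
- Heavy-quark distributions are suppressed at large impact parameter. This was shown in Refs. [14, 15], and factorization with quark masses was developed further in Ref. [16].

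To our knowledge, the ratio at $Q=M_W$, its inversion for strangeness and the bound on that inversion are new.

## III. Strangeness from Drell–Yan Production at $Q=M_W$

We consider lepton pairs of mass $Q$ and rapidity $y$ at collider energy $\sqrt S$, integrated over the lepton angles. We work at lowest order in the electroweak coupling. We use Cabibbo mixing,

$$|V_{ud}|^2=|V_{cs}|^2=1-\lambda,\qquad |V_{us}|^2=|V_{cd}|^2=\lambda,$$

and so neglect terms of order $|V_{cb}|^2\simeq0.002$. Sums over $ij$ weighted by $|V_{ij}|^2$ run over $i\in\{u,c\}$ and $j\in\{d,s\}$.

### A. Electroweak weights

Let $\xi=\sin^2\theta_W$ and $g_f=T^3_f-e_f\xi$. In a common normalization, the neutral- and charged-current couplings are

$$
C_q=\sum_{\rm chiralities}\left|e_qe_\ell+\frac{g_qg_\ell\,Q^2}{\xi(1-\xi)(Q^2-M_Z^2+iM_Z\Gamma_Z)}\right|^2,
\qquad
C_W=\left|\frac{Q^2}{2\xi(Q^2-M_W^2+iM_W\Gamma_W)}\right|^2. \tag{1}
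$$

Up- and down-type quarks therefore enter the neutral current with relative weights

$$
w_u=1-\epsilon,\qquad w_d=1+\epsilon,\qquad \epsilon=\frac{C_d-C_u}{C_d+C_u}. \tag{2}
$$

On the Z pole, $\epsilon\simeq0.12$. At $Q=M_W$ the photon nearly compensates the Z boson's preference for down-type quarks. Neglecting $\Gamma_Z$ and taking $\xi=1-M_W^2/M_Z^2=0.223$, Appendix A gives

$$
\epsilon(M_W)=\frac{6\xi(1-4\xi)}{9-54\xi+128\xi^2}\simeq0.04. \tag{3}
$$

The choice $Q=M_W$ thus does two things. It gives all three processes the same scale and the same momentum fractions $x_{A,B}=Qe^{\pm y}/\sqrt S$. It also makes the neutral current almost blind to weak isospin.

### B. What the rapidity distributions measure

Define reduced cross sections $N=\sigma_{NC}/(C_u+C_d)$ and $W^\pm=\sigma_\pm/(2C_W)$ at the same $Q$ and $y$. Let $f_i=(q_i,\bar q_i)$ denote the collinear distributions of flavor $i$. Appendix B shows that, to all orders in collinear factorization with five massless flavors,

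$$
N-w_uW^+-w_dW^-=\sum_{ij}|V_{ij}|^2\Big[K(w_uf_i-w_df_j,\,f_i-f_j)-2\epsilon\,(B_i-B_j)\Big]+w_d\,\sigma_{bb}+\Omega. \tag{4}
$$

Here $K$ is a flavor-independent bilinear convolution, and $B_i-B_j$ is an $O(\alpha_s)$ term that vanishes when $f_i=f_j$. The term $\sigma_{bb}$ is the bottom channel. The term $\Omega=O(\alpha_s^2)$ collects diagrams with the two currents on different quark lines.

For $\epsilon\to0$, the sum is a quadratic form in flavor differences. These evolve as nonsinglets, so the gluon drops out of the sum at every order. The Cabibbo-favored strange term is $K(f_s-f_c,\,f_s-f_c)$.

This identifies the origin of the decorrelation seen in Ref. [1], and explains its small size. Gluon splitting increases the cross sections and the bottom term, but it does not feed $s-c$. The bottom channel makes up about 6% of Z production at 14 TeV [15], several times the effect being measured. We now remove this dilution.

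### C. Bessel-weighted cross sections

For each process $V$, define

$$
\tilde\sigma_V(b_T)=\int d^2q_T\,J_0(b_Tq_T)\,\frac{d\sigma_V}{dQ\,dy\,d^2q_T}. \tag{5}
$$

We use the TMD factorization theorem [17] in its form with massive quarks (Ref. [16], Sec. 2.4). Up to corrections suppressed by powers of $1/(b_TQ)$ and $m_b/Q$,

$$
\tilde\sigma_V=\sum_{q,q'}H^V_{qq'}\left[F_q(x_A,b_T)F_{\bar q'}(x_B,b_T)+(x_A\leftrightarrow x_B)\right]. \tag{6}
$$

Three properties hold to all orders:

1. Only quark and antiquark distributions appear.
2. All the $F$ share one multiplicative evolution in the renormalization and rapidity scales. Their ratios at fixed $x$ and $b_T$ are independent of both scales.
3. The hard factors are computed with five massless flavors. They equal $|V_{ij}|^2H_W$ for the charged current, and $H_u$ or $H_d$ for the neutral current.

The ratios $H_u:H_d:H_W$ equal $C_u:C_d:C_W$ up to singlet loops that begin at $O(\alpha_s^2)$. From now on we define $\epsilon$, $N$ and $W^\pm$ with $H$ in place of $C$ and $\tilde\sigma$ in place of $\sigma$. This includes those loops exactly.

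At $y=0$ both momentum fractions equal $x_0=M_W/\sqrt S$, which is 0.006 at 13 TeV. Writing $u=F_u(x_0,b_T)$, and likewise for the other flavors, Eq. (6) becomes

$$
\begin{aligned}
N&=w_u(u\bar u+c\bar c)+w_d(d\bar d+s\bar s+b\bar b),\\
W^+&=(1-\lambda)(u\bar d+c\bar s)+\lambda(u\bar s+c\bar d),\\
W^-&=(1-\lambda)(d\bar u+s\bar c)+\lambda(s\bar u+d\bar c).
\end{aligned} \tag{7}
$$

These relations have the parton-model form, but they receive no perturbative corrections. The observable we propose is

$$
\mathcal R(b_T)=\frac{N}{2\sqrt{W^+W^-}}=\frac{H_W}{H_u+H_d}\,\frac{\tilde\sigma_{NC}}{\sqrt{\tilde\sigma_+\tilde\sigma_-}}\Bigg|_{Q=M_W,\;y=0}. \tag{8}
$$

Every flavor-independent factor cancels in $\mathcal R$. This includes the luminosity, the Sudakov factor and the nonperturbative Collins–Soper kernel.

Away from $y=0$, Eq. (6) gives Eq. (4) with $B_i=\Omega=0$ and $K(f,g)=\tfrac12[f(x_A)\bar g(x_B)+f(x_B)\bar g(x_A)]$. Below we treat the central point, where the equations can be solved directly.

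### D. Charm and bottom

At first order in $\alpha_s$, a heavy flavor $h$ generated by gluon splitting has the distribution [14, 15]

$$
F_h=\frac{\alpha_s}{2\pi}\int_x^1\frac{dz}{z}\Big\{[z^2+(1-z)^2]K_0(m_hb_T)+z(1-z)\,m_hb_TK_1(m_hb_T)\Big\}\,g(x/z), \tag{9}
$$

where $K_{0,1}$ are modified Bessel functions.

The ratio of the bottom kernel to the charm kernel depends on $z$ only through $\eta=z(1-z)/[z^2+(1-z)^2]\in[0,\tfrac12]$. It is a quotient of two positive linear functions of $\eta$, so it is largest at an endpoint. For any nonnegative gluon distribution, therefore,

$$
\frac{F_b}{F_c}\le\max_{\eta\in\{0,\,1/2\}}\frac{K_0(m_bb_T)+\eta\,m_bb_TK_1(m_bb_T)}{K_0(m_cb_T)+\eta\,m_cb_TK_1(m_cb_T)}. \tag{10}
$$

Take $b_T=0.5\ {\rm GeV}^{-1}$, $m_c=1.4$ GeV and $m_b=4.8$ GeV. The tabulated values are $K_0(0.7)=0.6605$, $K_1(0.7)=1.0503$, $K_0(2.4)=0.0702$ and $K_1(2.4)=0.0837$. They give $F_b/F_c<0.17$.

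At the same order, the collinear ratio is $\ln(M_W/m_b)/\ln(M_W/m_c)=0.70$. The weighting thus reduces the bottom channel, relative to the charm channel, by a factor of at least 17. Equation (10) is a first-order result, and we use it only to motivate an assumption in Sec. III F.

### E. Solving for the strange distribution

We assume that the distributions are positive at the chosen $(x_0,b_T)$. For each flavor write $q=\hat q\,e^{\nu_q}$ and $\bar q=\hat q\,e^{-\nu_q}$, and define

$$
G=\sqrt{\hat u\hat d},\qquad e^\rho=\hat u/\hat d,\qquad k_q=\hat q/G. \tag{11}
$$

The quantity $k_s=\sqrt{s\bar s}/(u\bar u\,d\bar d)^{1/4}$ measures the suppression of strangeness. By property 2, it is scale independent.

**Main result.** *At leading power and to all orders in $\alpha_s$,*

$$
(k_s-k_0)^2=D+\frac{E}{w_d}, \tag{12}
$$

*where*

$$
k_0=\frac{\mathcal R\,[(1-\lambda)k_c+\lambda]}{w_d},\qquad
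D=k_0^2+\frac{2\mathcal R(1-\lambda+\lambda k_c)-2-w_uk_c^2}{w_d}.
$$

*The remainder is $E=2\mathcal R(\delta_2+\delta_3)-\delta_1-w_dk_b^2$. With $\alpha=\nu_u-\nu_d$, its parts are*

$$
\begin{aligned}
\delta_1&=w_ue^{\rho}+w_de^{-\rho}-2,\\
\delta_2&=\lambda\left[k_s(e^{\rho/2}-1)+k_c(e^{-\rho/2}-1)\right],\\
0\le\delta_3&\le\lambda k_se^{\rho/2}[\cosh(\nu_d-\nu_s)-1]+\lambda k_ce^{-\rho/2}[\cosh(\nu_u-\nu_c)-1]\\
&\quad+(1-\lambda)k_ck_s[\cosh(\alpha+\nu_s-\nu_c)-1].
\end{aligned} \tag{13}
$$

*Derivation.* In these variables Eq. (7) gives $W^\pm=G^2\sum_{ij}p_{ij}\,e^{\pm(\nu_i-\nu_j)}$, with

$$
p_{ud}=1-\lambda,\quad p_{us}=\lambda k_se^{\rho/2},\quad p_{cd}=\lambda k_ce^{-\rho/2},\quad p_{cs}=(1-\lambda)k_ck_s.
$$

We bound $\sqrt{W^+W^-}$ from below by the Cauchy–Schwarz inequality, and from above by the arithmetic mean of $e^{-\alpha}W^+$ and $e^{\alpha}W^-$:

$$
\sum_{ij}p_{ij}\;\le\;\frac{\sqrt{W^+W^-}}{G^2}\;\le\;\sum_{ij}p_{ij}\cosh(\nu_i-\nu_j-\alpha).
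$$

Let $\delta_3$ be the excess of the middle expression over the left one. The $ud$ term has zero argument, and the other three terms give the bound in Eq. (13).

Next, $\sum p_{ij}=L+\delta_2$ with $L=(1-\lambda)(1+k_ck_s)+\lambda(k_s+k_c)$. Equation (8) now reads

$$
2+\delta_1+w_uk_c^2+w_dk_s^2+w_dk_b^2=2\mathcal R\,(L+\delta_2+\delta_3).
$$

Completing the square in $k_s$, with the $\delta$ terms kept in $E$, gives Eq. (12). ∎

Equation (13) shows why the remainder is small. All quark–antiquark asymmetries, including the valence content and $s-\bar s$, enter only at second order. The isospin asymmetry $\rho$ enters at second order, or multiplied by $\epsilon$ or $\lambda$.

### F. Uncertainty from the other flavors

For explicit numbers we set $\lambda=0.05$ and $\epsilon=0.04$. We assume the following at the single point $(x_0,b_T)$:

$$
\begin{gathered}
0.9\le\frac{u\bar u}{d\bar d}\le1.3,\qquad
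1\le\frac{d}{\bar d}\le\frac{u}{\bar u}\le\min\!\left(2,\;1.3\,\frac{d}{\bar d}\right),\\
s=\bar s,\quad c=\bar c,\quad k_c\le k_s\le1,\quad k_c\le0.4,\quad k_b\le0.2\,k_c.
\end{gathered} \tag{14}
$$

These ranges are hypotheses, chosen with $x_0\simeq0.006$ and $b_T\simeq0.5\ {\rm GeV}^{-1}$ in mind. They impose no functional form in $x$ or $b_T$. Other ranges, or a strange asymmetry, can be inserted directly into Eq. (13).

Appendix C shows that Eq. (14) implies

$$
-0.014-0.003\,\mathcal R\;\le\;E\;\le\;0.002+0.023\,\mathcal R. \tag{15}
$$

Given $\mathcal R$ and $k_c$, Eqs. (12) and (15) confine $k_s$ to the intervals in Table I. In each row the smaller root of Eq. (12) lies below $k_c$ and is excluded.

| $\mathcal R$ | $k_c$ | $k_0$ | $D$ | allowed $k_s$ | $\tau$ |
|---|---|---|---|---|---|
| 1.05 | 0.3 | 0.338 | 0.0568 | 0.538 – 0.625 | 0.26 |
| 1.10 | 0.3 | 0.354 | 0.1607 | 0.733 – 0.787 | 0.41 |
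| 1.15 | 0.3 | 0.370 | 0.2652 | 0.868 – 0.912 | 0.52 |
| 1.10 | 0.2 | 0.254 | 0.1352 | 0.598 – 0.656 | 0.40 |
| 1.10 | 0.4 | 0.455 | 0.1880 | 0.868 – 0.918 | 0.42 |

*Table I. Equations (12) and (15) evaluated for illustrative inputs, which are not data. Intervals are rounded outward. The last column is Eq. (16) with $\delta_{1,2,3}$ and $k_b$ set to zero.*

In the second row, every set of distributions that satisfies Eq. (14) has $k_s$ within 3.6% of 0.760. This is a worst-case bound and involves no statistical tolerance.

The last two rows show that $k_s$ moves with the assumed charm content, as Eq. (4) suggests. The excess of strange over charm is much more stable. Normalized to the measured W cross sections, it is

$$
\tau=\frac{\hat s-\hat c}{(W^+W^-)^{1/4}}=\frac{k_s-k_c}{\sqrt{L+\delta_2+\delta_3}}. \tag{16}
$$

At $\mathcal R=1.10$, doubling $k_c$ from 0.2 to 0.4 changes the central value of $\tau$ by only 5%.

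The signal is also large. At $k_c=0.3$, doubling the excess $k_s-k_c$ from 0.3 to 0.6 raises the central value of $\mathcal R$ from 1.055 to 1.156. The bottom channel is below 0.3% of $N$ throughout the ranges (14). A 10% signal thus sits above a 0.3% bottom term, whereas in the rapidity distributions a percent-level signal sits beneath a 6% one.

### G. Relation to the collinear PDF and to experiment

The all-orders result concerns the TMD ratio $k_s$. For perturbative $b_T$, it equals the same ratio of collinear PDFs at $\mu_b=2e^{-\gamma_E}/b_T$, up to $O(\alpha_s)$ matching and $O(\Lambda_{\rm QCD}^2b_T^2)$ corrections [17]. At $b_T=0.5\ {\rm GeV}^{-1}$ this scale is 2.2 GeV, comparable to that of the neutrino experiments. No nuclear correction is involved.

The matching is known through three loops for massless quarks [18]. It reintroduces the gluon at $O(\alpha_s)$, although the gluon term cancels in $s-c$ up to charm-mass effects. Converting to $\kappa$ also requires the valence content. For $\bar u=\bar d$ and $s=\bar s$, the lowest-order relation is $\kappa=k_s\,[ud/(\bar u\bar d)]^{1/4}$.

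Equation (15) bounds only the flavor ambiguity. It does not cover electroweak corrections or the power corrections to Eq. (6), whose expansion parameter is $1/(b_TQ)\simeq0.025$.

A measurement would be demanding:

- The W spectra must be unfolded in both $y$ and $q_T$, and corrected for the line shape and lepton acceptance.
- Photon radiation moves Z events into the dilepton window near $M_W$, and this migration must be unfolded.
- Sudakov suppression and the recoil resolution reduce the weighted signal. A Gaussian resolution $\sigma$ per component multiplies it by $e^{-\sigma^2b_T^2/2}$.

Equation (12) holds at any $b_T\gg1/Q$ where the distributions are positive, so $b_T$ can be chosen to balance these costs against the bottom suppression. We have not estimated the attainable experimental precision.

## IV. Conclusion

We have derived an all-orders identity for the difference between neutral- and charged-current rapidity distributions. It shows that strangeness enters mainly through the nonsinglet $s-c$, alongside a larger bottom term.

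Bessel weighting at $Q=M_W$ removes the convolutions and the gluon channel, and suppresses the bottom term. The strange distribution then satisfies a quadratic equation that is exact in $\alpha_s$ at leading power. Given the charm content, its dependence on the other flavors is bounded by Eq. (15), whatever their functional form. This provides a determination of strangeness whose parametrization error is bounded analytically, and an independent check on the global fits.

## Appendix

### A. Couplings at $Q=M_W$

For $Q^2=(1-\xi)M_Z^2$ and $\Gamma_Z=0$, the amplitude in Eq. (1) is $-e_q-g_qg_\ell/\xi^2$. The lepton couplings are $g_\ell=\xi$ (right-handed) and $g_\ell=\xi-\tfrac12$ (left-handed). The two amplitudes are, respectively,

$$
-\frac{T^3}{\xi},\qquad\frac{(1-2\xi)T^3-\xi e_q}{2\xi^2},
$$

with $T^3=\pm\tfrac12$ for left-handed quarks and $T^3=0$ for right-handed ones. Summing the squares gives

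$$
4\xi^4C_q=\xi^2+\left[\pm\tfrac12(1-2\xi)-\xi e_q\right]^2+\xi^2e_q^2.
$$

Hence

$$
4\xi^4(C_d-C_u)=\frac{\xi(1-4\xi)}{3},\qquad 4\xi^4(C_d+C_u)=\frac{9-54\xi+128\xi^2}{18}.
$$

Their ratio is Eq. (3).

### B. Flavor decomposition to all orders

Consider any cut diagram for the hard cross section. Close each incoming quark line through its PDF, and sum over final-state flavors. All quark lines then form closed loops. Gluon vertices and unpolarized PDF insertions conserve flavor and chirality. So do the collinear subtractions, which therefore respect the classification below.

*Currents on different loops.* A loop with a single flavor-changing vertex vanishes, so these diagrams do not contribute to $W^\pm$. Their contribution to $N$ defines $\Omega$. Color conservation requires at least two gluon lines between the loops, so $\Omega=O(\alpha_s^2)$.

*Currents on the same loop.* The chirality is constant around the loop. The two chiralities give equal QCD factors by parity, since no pseudoscalar can be built from the two beam momenta and the boson momentum. The electroweak factor is therefore $C_q$ or $|V_{ij}|^2C_W$. This is the equality of vector and axial coefficients noted in Ref. [10].

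The two currents divide the loop into two arcs. Let $i$ be the flavor that flows into the vertex in the amplitude, and $j$ the flavor that flows out. The QCD factor $\sigma_{ij}$ depends on these labels only through the PDFs inserted on the arcs, and there are at most two insertions. Thus

$$
\sigma_{ij}=K(f_i,f_j)+A_i+B_j+\sigma_0.
$$

The four terms have, in order, one insertion on each arc, insertions on the first arc only, insertions on the second arc only, and no insertion on this loop. Gluon PDFs, and flavor-summed PDFs on other loops, occur only in the last three terms. These three terms are absent at Born level.

The reduced cross sections are

$$
N=w_u\sum_{i=u,c}\sigma_{ii}+w_d\sum_{j=d,s,b}\sigma_{jj}+\Omega,\qquad
W^+=\sum_{ij}|V_{ij}|^2\sigma_{ij},\qquad
W^-=\sum_{ij}|V_{ij}|^2\sigma_{ji}.
$$

Each row and column of $|V_{ij}|^2$ sums to one, so

$$
N-w_uW^+-w_dW^-=\sum_{ij}|V_{ij}|^2\left[w_u(\sigma_{ii}-\sigma_{ij})+w_d(\sigma_{jj}-\sigma_{ji})\right]+w_d\sigma_{bb}+\Omega.
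$$

By bilinearity,

$$
\sigma_{ii}-\sigma_{ij}=K(f_i,f_i-f_j)+(B_i-B_j),\qquad
\sigma_{jj}-\sigma_{ji}=-K(f_j,f_i-f_j)-(B_i-B_j).
$$

Substituting these and using $w_u-w_d=-2\epsilon$ gives Eq. (4).

### C. Bound on the remainder

Equation (14) gives $e^{2\rho}\in[0.9,1.3]$, $0\le\nu_{u,d}\le\tfrac12\ln2$, $0\le\alpha\le\tfrac12\ln1.3$ and $\nu_s=\nu_c=0$.

*The term $\delta_1$.* It is convex in $\rho$, with minimum $2\sqrt{1-\epsilon^2}-2>-0.0017$. Its endpoint values are 0.00699 and 0.00671. Hence $-0.0017\le\delta_1\le0.0070$.

*The term $\delta_2$.* We use $k_c\le k_s\le1$. For $\rho\ge0$,

$$
0\le2\lambda k_c\left[\cosh(\rho/2)-1\right]\le\delta_2\le\lambda(1.3^{1/4}-1)<0.0034.
$$

For $\rho<0$,

$$
-0.0013<\lambda(0.9^{1/4}-1)\le\delta_2\le2\lambda k_c\left[\cosh(\rho/2)-1\right]<10^{-4}.
$$

*The term $\delta_3$.* We have $\cosh\nu_{u,d}-1\le0.0607$ and $\cosh\alpha-1\le0.00862$. Also

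$$
k_se^{\rho/2}+k_ce^{-\rho/2}\le e^{\rho/2}+0.4\,e^{-\rho/2}\le1.443.
$$

Equation (13) then gives

$$
0\le\delta_3\le0.05\times1.443\times0.0607+0.95\times0.4\times0.00862<0.0077.
$$

*The bottom term.* We have $0\le w_dk_b^2\le1.04\,(0.2k_c)^2<0.0067$. Since $N/G^2\ge1.998+2k_c^2$ and $k_c\le0.4$, this term is less than 0.3% of $N$.

Combining the four estimates,

$$
-0.0137-0.0026\,\mathcal R\le E\le0.0017+0.0222\,\mathcal R,
$$

which implies Eq. (15).
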